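\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\newcounter{thecase}[section]
\newcommand{\case}[1]{\refstepcounter{thecase}\paragraph*{\textnormal{\textit{Case \arabic{thecase}: #1}}}}
\newcommand{\bb}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{1-String Representation of Planar Graphs\\ Without Bends on a Polynomial Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every planar graph with $n$ vertices has a 1-string representation by straight line segments whose ends lie in a grid of size $n^{O(1)}\times n^{O(1)}$. The best previous bound was $4^n\times 4^n$, and our result answers a question of Biedl. If the graph is 4-connected, the segments can be chosen to be a straightening of a representation by L-shaped paths in an $n\times n$ grid.
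\end{abstract}

\section{Preliminaries}

A \emph{string representation} of a graph has one curve for each vertex, and two curves meet exactly if their vertices are adjacent. It is a \emph{1-string representation} if any two curves that meet have a single common point and cross there. Every planar graph has a string representation~\cite{EET}, and even a 1-string representation~\cite{CGO}. Two measures of the simplicity of such a representation are the number of bends per curve and the size of the grid that holds it.

For paths in a rectangular grid, Chaplick and Ueckerdt~\cite{CU} achieved two bends per curve, with repeated crossings. Biedl and Derka~\cite{BD14} showed that every 4-connected planar graph has a \emph{1-string CZ-representation}, in which each path has at most two bends and at most one vertical segment, in an $n\times 2n$ grid. They later obtained 1-string representations with two bends for all planar graphs~\cite{BD16}. Gon\c{c}alves, Isenmann and Pennarun~\cite{GIP} then proved that L-shapes suffice, which means one bend, $n$ rows and $n$ columns. Axis-parallel paths can do no better, since crossing horizontal and vertical segments represent only bipartite graphs.

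To remove the last bend one must allow other directions. Scheinerman~\cite{Sch} conjectured that every planar graph is an intersection graph of line segments, and Chalopin and Gon\c{c}alves~\cite{CG} proved it. A second proof combines~\cite{GIP} with a transformation of L-shapes into segments due to Middendorf and Pfeiffer~\cite{MP}. The small grid is lost on the way. The best known bound on its side is $4^n$, due to Biedl~\cite{Bie}, who asked whether an exponential grid is ever needed for planar graphs or whether a polynomial one suffices. For general intersection graphs of segments, doubly exponential coordinates can be necessary~\cite{KM}.

\paragraph*{Our results:}
We show that all bends can be removed, for all planar graphs, while the grid stays polynomial.

\begin{theorem}
\label{thm:main}
There is a constant $\kappa$ such that every planar graph with $n\ge2$ vertices has a 1-string representation by line segments whose ends lie in $\{0,\dots,n^\kappa\}^2$.
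\end{theorem}

So $O(\log n)$ bits per vertex describe the representation, in place of $O(n)$. For 4-connected graphs we obtain a statement that contains the theorem of~\cite{BD14}, since an L-shape is a special CZ-curve. As in~\cite{BD14}, the size of a grid for axis-parallel paths counts the grid lines that carry a segment.

\begin{theorem}
\label{thm:four}
Every $4$-connected planar graph has a 1-string representation by L-shapes in an $n\times n$ grid and a representation as in Theorem~\ref{thm:main} such that each curve meets its neighbours in the same order in both.
\end{theorem}

The combinatorial basis of our proof is the decomposition of 2-sided near-triangulations from~\cite{GIP}, which we re-prove in the form that we need. As in~\cite{CGO,FKMU}, the inside of a separating triangle is drawn in a region reserved for it. What is new is the choice of coordinates. We repeatedly cut caps off a convex region, and we distribute angles and lengths along two forests that do not compete with each other. These forests were suggested by the connection between tilings and spanning trees in the work of Kenyon and Sheffield~\cite{KS}. Separating triangles can be nested to linear depth, so we cannot afford to lose a constant factor at each of them. We therefore distinguish heavy and light triangles~\cite{ST}, as Demaine and Schulz~\cite{DS} did for stacked polytopes, and give a heavy triangle almost all of the available area.

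\section{Segment Representation of Planar Graphs}
\label{sec:def}

We first describe the order in which the vertices are drawn. Let $T$ be a plane triangulation with outer vertices $A,B,C$. The \emph{size} of a triangle (a 3-cycle) of $T$ is the number of faces inside it. The size $s$ of $T$ is that of its outer triangle.

\begin{definition}[Window]
Suppose that vertices are ordered by age. A \emph{window} is a sequence $(a,u_1,\dots,u_r,c)$, $r\ge0$, whose vertices get older as one walks from either end to its oldest vertex $t$. We call $t$ the \emph{pivot}; it may be an end. The vertices $u_i$ are \emph{inner}. For an inner vertex $u$ set
\[
(u^-,u^+)=\begin{cases}
(a,\ \text{the successor of }u)&\text{if $u$ is left of $t$,}\\
(a,\ c)&\text{if $u=t$,}\\
(\text{the predecessor of }u,\ c)&\text{if $u$ is right of $t$.}
\end{cases}
\]
The \emph{cover triangle} of $u$ is $\{u^-,u,u^+\}$.
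\end{definition}

\begin{definition}[Schedule]
A \emph{schedule} of $T$ is a sequence of lists of vertices that starts with $(A,C)$ and satisfies the following. The oldest vertices are $A$ and $C$, and the others follow in order of insertion.
\begin{enumerate}
\item Each \emph{step} replaces a window $(a,\dots,c)$ of consecutive entries by $(a,g,c)$, where $g$ is a new vertex. We call it the window of $g$, and we call $\{a,g,c\}$ the \emph{step triangle} of $g$.
\item The last step inserts $B$, which splits the last list into two windows $(A,\dots,B)$ and $(B,\dots,C)$. These are the \emph{final} windows.
\item The step triangles are faces of $T$, the cover triangles are triangles of $T$, and together they tile the outer triangle.
\end{enumerate}
\end{definition}

For example, $(A,C)$, $(A,u,C)$, $(A,B,u,C)$ is a schedule of $K_4$, and its only cover triangle is $\{B,u,C\}$.

A \emph{joint} is a pair of consecutive entries of some list. Every joint belongs to exactly one window. Except for $(A,C)$, it is \emph{created} by the insertion of its younger vertex. Every edge between scheduled vertices is a joint or has the form $(u^-,u^+)$. Every scheduled vertex $u\ne A,B,C$ is inner in exactly one window. Let $T_u$ consist of its cover triangle and everything inside, and let $s_u$ be the size of $T_u$. We call $u$ and $T_u$ \emph{heavy} if $s_u>s/2$, and \emph{light} otherwise. There is at most one heavy vertex, and we denote it by $h$.

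\begin{lemma}
\label{lem:schedule}
For any naming $A,B,C$ of its outer vertices, $T$ has a schedule in which no final window contains a heavy vertex.
\end{lemma}

We write $\bb{v}$ for a non-vertical line assigned to $v$, and $[u,v]$ for the common point of $\bb{u}$ and $\bb{v}$. We identify a joint $(u,v)$ with this point.

\begin{definition}[Layout]
A \emph{layout} of a schedule assigns lines to the scheduled vertices such that:
\begin{enumerate}
\item The slopes strictly decrease along every list, and the joints of the last list have strictly increasing $x$-coordinates.
\item For every step, the point $[a,g]$, the joints of the window of $g$, and the point $[g,c]$ have strictly increasing $x$-coordinates.
\end{enumerate}
\end{definition}

Going backwards through the steps, we see that the lines of each list form a concave polygonal \emph{chain} with one edge on each line. The step that inserts $g$ cuts a convex polygon off the region below the chain. This is the \emph{cell} of $g$. Its lower side, from $[a,g]$ to $[g,c]$, is the \emph{base} of $g$. Its sides on $\bb{a}$ and $\bb{c}$ are the left and right \emph{flank} of $g$. The bases of $A$ and $C$ are the two rays of the first chain. The interiors of the cells are disjoint from each other and from all bases. The base of an inner vertex $u$ consists of flanks of younger vertices and of its \emph{remainder}, the piece between the two joints of $u$ in the window where $u$ is inner.

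Let $N_u$ be the triangle bounded by the lines of $u^-,u,u^+$. It has its bottom side on $\bb{u}$ and its apex at $[u^-,u^+]$. The drawing of $T_u$ will protrude from it slightly.

\begin{definition}[Room]
Given $\rho_u>0$, the \emph{room} of $u$ is the image of $N_u$ under the homothety with ratio $1+\rho_u$ whose centre is the bottom corner of $N_u$ that faces the pivot. If $u$ is the pivot, each of the two bottom corners gives a room. A room \emph{fits} if it lies in the cell of $u$ and avoids all sides of this cell except the base and, if $u$ is not the pivot, the flank that faces the pivot.
\end{definition}

Note that this flank lies in the base of $u^-$ or $u^+$, because the joint of $u$ that faces the pivot was created by $u$. Finally, let $\Delta$ be the triangle bounded by $\bb{A},\bb{B},\bb{C}$. The main work lies in the following lemma.

\begin{lemma}
\label{lem:layout}
The following holds for a sufficiently small constant $\eps_0>0$. Take a schedule as in Lemma~\ref{lem:schedule}, and let $0<\eps\le\eps_0$ and $0<\rho\le1$. Set $\rho_u=\eps^{50}s_u/s$ for light $u$, and $\rho_h=\eps^7$. Then there is a layout such that:
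\begin{enumerate}
\item[(a)] All rooms fit. All cells lie in the image $K$ of $\Delta$ under the homothety with centre $[A,C]$ and ratio $1+\rho$.
\item[(b)] $\area(N_u)\ge\rho^2\rho_u^{24}\area(\Delta)$ for light $u$, and $\area(N_h)\ge(1-3\eps)\area(\Delta)$ if $h$ exists.
\item[(c)] The slopes and the coordinates of $K$ are $O(1)$. For some $\delta\ge(\eps\rho/s)^{O(1)}$ we have $\area(\Delta)\ge\delta$, and any change of the slopes and intercepts by at most $\delta$ gives a layout that again satisfies (a).
\end{enumerate}
\end{lemma}

All implied constants are absolute. We prove the two lemmas in Sections~\ref{sec:schedule} and~\ref{sec:layout}, and first deduce the theorems from them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $n\ge3$. Add edges until the graph is a triangulation, subdivide each added edge, and put into every face a new vertex adjacent to all vertices of that face. The given graph is an induced subgraph of the resulting triangulation $T$, which has $O(n)$ vertices. It suffices to represent $T$.

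\medskip\noindent\emph{Nesting the layouts.}
Apply Lemma~\ref{lem:schedule} to $T$, and recursively to its \emph{children}, which are the triangulations $T_u$ with $s_u>1$. For every inner pivot fix one of its two rooms. In $T_u$, the roles of $A$ and $C$ go to the two vertices whose lines meet in the centre of the homothety that defines the room of $u$. This choice depends only on the schedule.

Now apply Lemma~\ref{lem:layout} to every triangulation in this hierarchy. For one of size $s$ we use $\eps=\eps_0r/s$. Here $r$ is the largest size of a light cover triangle in its own schedule or in that of its heavy child, and $r=1$ if there is none. We use $\rho=1$ for $T$ and $\rho=\rho_u$ for a child $T_u$. Map the layout of each child affinely so that its three outer lines become the corresponding lines of its parent. Then its triangle $\Delta$ becomes $N_u$, and its triangle $K$ becomes the room of $u$. Every vertex of $T$ now has a line.

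\medskip\noindent\emph{Areas.}
Consider a sequence $T=T_0,T_1,\dots,T_k$ of successive children. Let $s_i$ be the size of $T_i$, let $\eps_i,\rho_i,r_i$ be its parameters, and put $q_i=s_{i+1}/s_i$. Call $i$ light or heavy according to $T_{i+1}$.

If $i$ is light, then $q_i\le1/2$ and $\eps_i\ge\eps_0q_i$, so $\rho_{i+1}\ge(\eps_0q_i)^{51}\ge q_i^{O(1)}$. If in addition $i-1$ is heavy, then $\rho_i=\eps_{i-1}^7\ge(\eps_0q_i/2)^7\ge q_i^{O(1)}$. Hence the product of the factors $\rho_i^2\rho_{i+1}^{24}$ over all light $i$ is at least $(\prod_i q_i)^{O(1)}\ge n^{-O(1)}$.

If $i$ and $i+1$ are both heavy, then $r_i\le s_i-s_{i+2}$, so $\eps_i\le\eps_0\ln(s_i/s_{i+2})$. There are at most $1+\log_2s_0$ other heavy indices. Thus the sum of $\eps_i$ over all heavy $i$ is $O(\log n)$, and the product of the factors $1-3\eps_i$ is at least $n^{-O(1)}$.

By (b) and (c), every triangle $\Delta$ has area at least $n^{-O(1)}$ and bounded diameter, both in its own layout and in the combined picture. So the affine maps between them, and their inverses, have norm at most $n^{O(1)}$.

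\medskip\noindent\emph{Rounding the lines.}
By (c), we may now move all lines by some $n^{-O(1)}$, and each schedule still has a layout satisfying (a) in its own coordinates. Move the lines one by one so that each passes through two points of a sufficiently fine grid of mesh $n^{-O(1)}$ and avoids the $O(n^2)$ common points of earlier lines. Then all lines have integer equations with coefficients $n^{O(1)}$, and no three are concurrent. Let $\overline v$ be the shortest segment of $\bb{v}$ that contains $[v,v']$ for all neighbours $v'$ of $v$. Segments of adjacent vertices meet.

\medskip\noindent\emph{No other segments meet.}
We prove the following for each triangulation in the hierarchy, children first. If $v$ is not an outer vertex, then $\overline v\subseteq K$, and $\overline v$ meets the segment of another such vertex, or the line of an outer vertex, only if the two vertices are adjacent.

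For an unscheduled vertex $v$ put $S_v=\overline v$. It is inside some $T_u$, so $S_v$ lies in the room of $u$ by induction. For a scheduled vertex $v$, let $S_v$ consist of its base and of the parts of $\bb{v}$ in the rooms of all $u$ whose cover triangle contains $v$. This set contains $[v,v']$ for every neighbour $v'$ in the triangulation. It is also connected. Indeed, each added part meets the base of $v$, unless $v$ is a non-pivot end of the window in which $u$ is inner. In that case the sides on $\bb{v}$ of the successive triangles $N_u$ follow each other, starting at an end of the base. Consequently $\overline v\subseteq S_v\subseteq K$ if $v$ is not outer, and $\bb{v}\cap K\subseteq S_v$ if it is.

Let $X\in S_v\cap S_{v'}$. If $v$ and $v'$ belong to a common $T_u$, then they are adjacent, either by induction or because both lie on its outer triangle. This covers the case that $X$ is interior to a cell, so assume that it is not. If $X$ is not on a base of $v$, then it lies in the room of some $u$ with $v\in T_u$, and on the boundary of the cell of $u$. As the room fits, $X$ is on the base of a vertex of the cover triangle of $u$. No three lines are concurrent, so this vertex is $v'$, and $v,v'\in T_u$. By symmetry we are left with the case that $X$ is on the bases of both $v$ and $v'$. The base of a vertex $g$ meets older bases only in $[a,g]$ and $[g,c]$, so $v$ and $v'$ form a joint and are adjacent.

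For the outer vertices of $T$ we have $\overline v\subseteq\bb{v}$, and they are pairwise adjacent. Thus the segments $\overline v$ have intersection graph $T$.

\medskip\noindent\emph{Rounding the ends.}
The ends of the segments are bounded rational points with denominators $n^{O(1)}$. Therefore disjoint segments have distance at least $\gamma$, and the lines of adjacent vertices form an angle of at least $\gamma$, for some $\gamma=n^{-O(1)}$. Lengthen every segment by $\gamma/4$ at both ends, so that all intersections become crossings. Then round the ends to a grid whose mesh is a small constant times $\gamma^2$. This neither creates nor destroys a crossing, and scaling completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Put a new vertex into every non-triangular face and join it to all vertices of that face. By 4-connectivity the resulting triangulation has no separating triangle. It has no children, so the segments above come from a single layout. We turn the same schedule into L-shapes, much as in~\cite{GIP}.

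Every vertex gets its own row and column, and has its bend where they meet. Start with $A$ left of and above $C$. When $g$ is inserted between $a$ and $c$, open its column immediately right of that of $a$, and its row immediately above that of $c$. For $u$ left of $v$ in a list, let $[u,v]$ now be the point in the row of $u$ and the column of $v$. The bends and joints of each list are the corners of a descending staircase, and each step cuts a cell off the region below it. Bases, flanks and remainders are defined as before.

In place of the room of $u$, take the rectangle spanned by the bend of $u$ and $[u^-,u^+]$. If $u$ is left of the pivot or is the pivot, then all rows between those of $u$ and $a$ belong to vertices younger than $u$. The upper boundary of the cell of $u$ belongs to older vertices, so its horizontal sides lie above the row of $a$. The symmetric statement holds for columns. Hence the rectangles fit. Let $S_v$ consist of the base of $v$, the top sides of the rectangles with $u^-=v$, and the right sides of those with $u^+=v$. No point lies on three of these sets, and the argument above shows that they meet exactly for adjacent vertices. After lengthening their legs slightly, they are L-shapes that cross at most once.

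In both drawings the base of $v$ consists of the same sequence of flanks and remainder. Its crossings are ends of these pieces and, inside the flank of a non-pivot $u$ that faces the pivot, the point $[u^-,u^+]$. Beyond an end of its base, the curve of $v$ has the crossings $[u^-,u^+]$ for the inner vertices $u$ of one window, in order from $v$ to the pivot. So the orders agree. Finally, delete the added vertices with their rows and columns.
\end{proof}

\section{Schedules}
\label{sec:schedule}

We now prove Lemma~\ref{lem:schedule}. The three cases below are the three operations of~\cite{GIP}, adapted so that separating triangles are allowed.

Call a subgraph $D$ of $T$ \emph{2-sided} if it consists of a cycle $a_1,\dots,a_p,c_q,\dots,c_1$ and everything inside, and the paths $a_1,\dots,a_p$ and $c_1,\dots,c_q$ are induced in $D$. For $p=q=1$, the graph $D$ is a single edge. We claim that some sequence of steps leads from $(a_1,c_1)$ to a list $(a_1,\dots,a_p,U,c_q,\dots,c_1)$, where $U$ is a possibly empty sequence, such that:
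\begin{itemize}
\item Both paths get younger as the index grows.
\item $(a_p,U,c_q)$ is a window. Its pivot is $c_1$ if $q=1<p$, and $a_1$ if $p=1<q$.
\item The step triangles are faces. Together with the cover triangles, including those of $(a_p,U,c_q)$, they tile $D$.
\end{itemize}
We use induction on the number of faces of $D$. A single edge needs no step. A \emph{link} is an edge of $D$, or a path of two edges whose middle vertex is interior to $D$.

\case{$p\ge2$, and no link joins $a_p$ to a vertex $c_j$ with $j<q$.}
\label{case:left}
Let $a_{p-1},z_1,\dots,z_k=c_q$ be the neighbours of $a_p$ in $D$, in order. The vertices $z_1,\dots,z_{k-1}$ are interior. Put $x_1=z_1$, and let $x_{i+1}$ be the last of the $z_j$ that is adjacent to $x_i$, until $x_{m+1}=c_q$. This \emph{greedy path} is induced. By the case assumption, so is $c_1,\dots,c_q,x_m,\dots,x_1$.

Remove the face $a_{p-1}a_px_1$ and the triangles $a_px_ix_{i+1}$ with their insides. What is left is 2-sided, and induction yields a list
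\[
(a_1,\dots,a_{p-1},U',x_1,\dots,x_m,c_q,\dots,c_1).
\]
Insert $a_p$, using the window $(a_{p-1},U',x_1)$. Then $(a_p,x_1,\dots,x_m,c_q)$ is a window with pivot $c_q$, and its cover triangles are the triangles $a_px_ix_{i+1}$. This case applies whenever $q=1<p$.

\case{$q\ge2$, and no link joins $c_q$ to a vertex $a_i$ with $i<p$.}
This is symmetric to Case~\ref{case:left}.

\case{Neither of the above.}
Then $p,q\ge2$, and links of both kinds exist. Their ends alternate on the outer cycle, so they share their middle vertex $x$. Let $i<p$ and $j<q$ be minimal such that $x$ is adjacent to $a_i$ and $c_j$. The edges from $x$ to $a_i,a_p,c_q,c_j$ split $D$ into the triangle $a_pxc_q$ and three 2-sided graphs:
\begin{itemize}
\item $D_0$, with paths $a_1,\dots,a_i,x$ and $c_1,\dots,c_j$;
\item $D_1$, with paths $a_i,\dots,a_p$ and $x$;
\item $D_2$, with paths $x$ and $c_j,\dots,c_q$.
\end{itemize}
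The steps for $D_0$ lead to $(a_1,\dots,a_i,x,U_0,c_j,\dots,c_1)$. Apply the steps for $D_1$ to $(a_i,x)$. Then apply those for $D_2$, where the first one uses the window $(x,U_0,c_j)$ in place of $(x,c_j)$. The resulting windows $(a_p,U_1,x)$ and $(x,U_2,c_q)$ both have pivot $x$. They merge into one window whose only additional cover triangle is $a_pxc_q$. This proves the claim.

\medskip
Any two triangles of $T$ have nested or disjoint insides, so those of size greater than $s/2$ are nested. Take the innermost of them that has $B$ as a vertex, and a face $Bzz'$ inside it, where $z$ precedes $z'$ among the neighbours of $B$ from $A$ to $C$. Among these neighbours, take the greedy paths from $z$ to $A$ and from $z'$ to $C$. Together with the edges $AC$ and $zz'$ they bound a 2-sided graph. Apply the claim to it and then insert $B$. This gives a schedule of $T$. The cover triangles of its final windows have $B$ as a vertex and do not enclose $Bzz'$, so they are light. This proves Lemma~\ref{lem:schedule}.

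\section{Layouts}
\label{sec:layout}

It remains to prove Lemma~\ref{lem:layout}. In this section the \emph{length} of a segment is its horizontal extent, \emph{heights} are vertical distances, and the \emph{angle} between two lines is the difference of their slopes. Consider a triangle whose apex lies over its bottom side. If that side has length $\nu$, and the angles at its left and right end are $\theta^-$ and $\theta^+$, then
\begin{equation}
\label{eq:triangle}
\text{left side}=\frac{\nu\theta^+}{\theta^-+\theta^+},\quad
\text{right side}=\frac{\nu\theta^-}{\theta^-+\theta^+},\quad
\text{height}=\frac{\nu\theta^-\theta^+}{\theta^-+\theta^+}.
\end{equation}
Thus a step that sends most of its angle to the left sends most of its length to the right. We will pass angles from old vertices to young ones, and lengths from young vertices to old ones, through different joints.

If the heavy vertex $h$ exists, let $W$ be the window in which it is inner. It is not final, so it is the window of some vertex $f$. Call $h$ \emph{central} if it is the pivot of $W$, and \emph{lateral} otherwise. By symmetry we assume that a lateral $h$ is left of the pivot. Let $e$ be the predecessor of $h$ in $W$. If there is no heavy vertex, ignore everything that concerns $h,W,e,f$.

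\paragraph*{Weights.}
Put $w_u=\rho_u$ for light $u$, and $w_B=w_h=\eps^{50}/s$. These numbers sum to at most $\eps^{50}$. For a window $Z$, let $\sigma_Z$ be the sum of $w_u$ over its inner vertices. The \emph{weight} $\omega_v$ of a scheduled vertex $v\ne A,C$ starts at $w_v$. For each window $Z$, add $\sigma_Z$ to the weights of its ends, its pivot, the neighbours of the pivot in $Z$, and the vertex whose window it is, skipping $A$ and $C$. The total weight is now at most $7\eps^{50}$. Then raise at most two weights further:
\begin{itemize}
\item If $h$ is central, add $\eps^2$ for both of its neighbours in $W$.
\item If $h$ is lateral, add $\eps^2$ for $e$, and add $\eps^8$ for the pivot of $W$ if it is inner in $W$.
\end{itemize}

\paragraph*{Demands.}
Each joint gets an \emph{angle demand} and a \emph{length demand}. Write $\alpha_v^-,\beta_v^-$ for these demands at the left joint created by $v$, and $\alpha_v^+,\beta_v^+$ for those at the right one. Set
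\begin{align*}
\alpha_v&=2\omega_v+\alpha_v^-+\alpha_v^+,&\beta_v&=2\omega_v+\beta_v^-+\beta_v^+\qquad(v\ne f,h),\\
\alpha_f&=1+2(\omega_f+\alpha_f^-+\alpha_f^+),&\beta_f&=1+2(\omega_f+\beta_f^-+\beta_f^+),\\
\alpha_h&=2\omega_h+2\max(\alpha_h^-,\alpha_h^+),&\beta_h&=0.
\end{align*}
In each window choose a \emph{main joint} that contains the pivot. In $W$ choose the one left of the pivot. All demands are zero unless they are set by the following rules.
\begin{enumerate}
\item[(D1)] For each inner vertex $u$, its joint that faces away from the main joint has length demand $\beta_u$. If $h$ is lateral, the main joint of $W$ has length demand $1/4$.
\item[(D2)] In the window of $g\ne f$, one joint has angle demand $\alpha_g$. It is the joint containing $h$ if $h$ is an end of this window, and the main joint otherwise. In $W$, the two joints containing $h$ have angle demand $\alpha_f/2$ each.
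\end{enumerate}
The joint that receives $\beta_u$ was created by a vertex younger than $u$, and a joint that receives $\alpha_g$ existed before $g$. So the definitions are not circular. Let $\Theta$ be the angle demand of $(A,C)$.

\begin{observation}
\label{obs:demands}
Only a joint created by $h$ can have two positive demands. All $\alpha_v$ and $\beta_v$ are at most $2$. If $h$ exists, then
\[
\alpha_h=1+O(\eps^2),\quad \Theta=\alpha_h+O(\eps^8),\quad \beta_B=1+O(\eps^2),\quad \beta_h^\pm\le\tfrac14+O(\eps^8).
\]
\end{observation}

\begin{proof}
Outside $W$, main joints have no length demand. If $h$ is an end of a window and its joint there was not created by $h$, then $h$ is the pivot and this joint is the main one. In $W$, a joint that contains $h$ and was not created by $h$ has length demand zero, since $\beta_h=0$. This proves the first statement.

Each term $2\omega_v$ is passed on towards $(A,C)$ as angle demand, and towards $B$ as length demand unless it stops at $h$. It is multiplied by at most a constant on the way. All vertices younger than $f$ have unraised weights, so $\alpha_f=1+O(\eps^{50})$. Consider a joint that contains $h$ and was created by some $v\neq h$. Then $h$ is an end of the window of $v$, so $\alpha_v$ is passed to an earlier joint on the same side of $h$. Hence the two halves of $\alpha_f$ arrive at $\alpha_h^-$ and $\alpha_h^+$, and so do the weights $\eps^2$. This gives the values of $\alpha_h$ and $\Theta$.

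The length demand $1/4$ travels along $W$ to $\beta_h^+$ and stops there. Apart from it, $\beta_h^\pm$ collects only weights of vertices older than $h$. These include neither $f$ nor a vertex whose weight was raised by $\eps^2$. The remaining statements follow.
\end{proof}

\paragraph*{Slopes.}
Put $p_f=p_h=1/2$, and for all other $v\ne A,C$ put
\[
p_v=\frac{\omega_v+\alpha_v^-+\beta_v^+}{2\omega_v+\alpha_v^-+\alpha_v^++\beta_v^-+\beta_v^+}.
\]
Then $p_v$ and $1-p_v$ are at least $\omega_v/4$. Moreover,
\begin{align}
p_v\alpha_v&\ge\alpha_v^-,&(1-p_v)\alpha_v&\ge\alpha_v^+,\label{eq:alpha}\\
(1-p_v)\beta_v&\ge\beta_v^-,&p_v\beta_v&\ge\beta_v^+\qquad(v\ne h).\label{eq:beta}
\end{align}
This is immediate for $f$ and $h$. For other $v$, if $\alpha_v^->0$ then $\beta_v^-=0$, and so $p_v\ge(\alpha_v^-+\beta_v^+)/(\alpha_v+\beta_v^+)\ge\alpha_v^-/\alpha_v$. The other three inequalities are symmetric.

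Give $A$ and $C$ the slopes $m_A=\Theta$ and $m_C=0$. When $g$ is inserted between $a$ and $c$, put $\theta_g=m_a-m_c$ and $m_g=m_a-p_g\theta_g$. The angles at the joints of its window sum to $\theta_g$. By (D2), \eqref{eq:alpha} and induction, every joint has an angle at least as large as its angle demand, and $\theta_g\ge\alpha_g$. In particular,
\begin{equation}
\label{eq:angles}
\text{both joints created by $v$ have angle at least }\omega_v^2/2.
\end{equation}
Since $\alpha_h\le\theta_h\le\Theta$, Observation~\ref{obs:demands} also gives the following.
\begin{enumerate}
\item[(H1)] Both joints created by $h$ have angle $\Theta/2-O(\eps^8)$.
\item[(H2)] Both bottom angles of $N_h$ lie between $1/2$ and $\Theta/2+O(\eps^8)$. The lower bound comes from the demands $\alpha_f/2$.
\item[(H3)] If $h$ is lateral, all vertices right of $h$ in $W$ have slope $O(\eps^8)$.
\end{enumerate}

\paragraph*{Placing the lines.}
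Let $\bb{A}$ and $\bb{C}$ pass through the origin. Place $\bb{B}$ below the origin so that the bottom side of $\Delta$ has length $\beta_B$. Now treat the final windows, and then the windows of the steps in reverse order. When a window $Z=(a,\dots,c)$ with pivot $t$ is treated, the lines of its ends are known. Starting at the pivot and moving outwards, place the line of each inner vertex $u$ below $[u^-,u^+]$ so that the bottom side of $N_u$ has length $\nu_u$. With $\sigma=\sigma_Z$ and $\lambda=(1-\eps)/2$, these lengths are as follows.
\begin{itemize}
\item If $Z\ne W$, call all inner vertices other than $t$ \emph{short}. If $t$ is inner, set $\nu_t=3\sigma^{10}$.
\item If $Z=W$, call the inner vertices left of $h$ and those right of $t$ \emph{short}. Set $\nu_h=2\lambda$. If $h$ is lateral, set $\nu_u=\lambda+\eps^7$ for $u$ strictly between $h$ and $t$, and $\nu_t=\lambda+2\eps^7$ if $t$ is inner.
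\item For short $u$ set $\nu_u=\rho\sigma^{10}$ if $Z$ is final, and $\nu_u=\sigma^{10}$ otherwise.
\end{itemize}

The remainder of $u$ is obtained from the bottom side of $N_u$ by removing one side of $N_{u'}$ for each inner neighbour $u'$ of $u$ that is farther from the pivot. Such a side is shorter than $\nu_{u'}$. For lateral $h$, the right side of $N_h$ has length at most $\lambda+O(\eps^8)$, by \eqref{eq:triangle}, (H1) and (H2). So all remainders have positive length, and that of $h$ is longer than $0.9$.

Let $\ell_g$ be the length of the base of $g$. The triangle $R_g$ bounded by $\bb{a},\bb{g},\bb{c}$ has a left side of length $(1-p_g)\ell_g$ and a right side of length $p_g\ell_g$. The inner lines of the window shorten these sides to the flanks of $g$. Call the two removed lengths the \emph{losses}. We maintain the following invariant.
\begin{enumerate}
\item[(L)] Each loss is at most a fraction $\sigma_Z$ of its side if $Z\ne W$, and at most a fraction $1-\eps/2$ if $Z=W$. A final window shortens the current edge on $\bb{B}$ by at most a fraction $\sigma_Z$.
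\end{enumerate}

Let $\mu$ be the product, over the windows treated so far, of $1-\sigma_Z$ for $Z\ne W$ and of $\eps/2$ for $W$. Then $\mu\ge1-\eps^{50}$ before $W$ is treated, and $\mu\ge\eps/4$ throughout. As long as (L) holds, induction gives $\ell_v\ge\mu\beta_v$, and the flanks of $v$ have lengths at least $\mu\beta_v^-$ and $\mu\beta_v^+$. Indeed, the first bound holds for $B$ by construction, and any other base contains the flank at the joint that received $\beta_v$ in (D1). The second bound follows from \eqref{eq:beta}, or for $h$ from $\ell_h>0.9$ and Observation~\ref{obs:demands}. Using $\beta_v\ge2\omega_v$ for $v\neq h$, we get in the same way:
\begin{equation}
\label{eq:lengths}
\text{the sides of $R_v$ and the flanks of $v$ have length at least }\eps\omega_v^2/8.
\end{equation}
For the sides of $R_v$ this is known before the window of $v$ is treated. If $\omega_v\ge\sigma$ for some $\sigma\le\eps^{50}$, then the bounds in \eqref{eq:angles} and \eqref{eq:lengths} are at least $\sigma^3$.

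We now verify (L) for the next window $Z$, which we may assume to have inner vertices. If $a$ is the pivot, the loss on $\bb{a}$ is the left side of $N_{u_1}$. Otherwise it is the sum of the left sides of $N_u$ over the inner vertices up to and including the pivot. In that case $a$ created the first joint, so each of these triangles has left angle at least $\sigma^3$. Their right angles sum to at most $2$. By \eqref{eq:triangle}, the short vertices contribute at most $2\sigma^7$ to the loss. The same holds for $\bb{c}$.

If $Z\ne W$, each loss is therefore at most $2\sigma^7+3\sigma^{10}\le\sigma^5$. It is taken from a side, or an edge on $\bb{B}$, of length at least $\sigma^3$. So (L) holds.

Let $Z=W$. By (H2), the left and right sides of $N_h$ have length at most $\lambda+O(\eps^2)$. If $h$ is lateral, the triangles $N_u$ after $h$, up to the pivot, have left angles at least $1/2$, and their right angles sum to $O(\eps^8)$ by (H3). They add $O(\eps^8)$ to the loss on $\bb{a}$. Apart from short vertices, the loss on $\bb{c}$ is the right side of a single triangle $N_u$. Thus both losses are at most $\lambda+O(\eps^2)$. Both sides of $R_f$ have length at least $\mu\beta_f/2\ge(1-\eps^{50})/2$, and (L) follows.

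All remainders and flanks have positive length, so we have a layout.

\paragraph*{The rooms fit.}
Let $u$ be inner in a window $Z=(a,\dots,c)$ with pivot $t$, and let $\sigma=\sigma_Z$. If $u\ne t$, two sides of its room run from a corner of its cell along the base and a flank. The cell is convex, so it suffices that they are shorter than the base and the flank, respectively. If $u=t$, we compare heights over the base, using the following consequence of convexity.
\begin{enumerate}
\item[(C)] If both joints created by $u$ have angle at least $\varphi$, and both flanks have length at least $d$, then the cell has height at least $\varphi d$ over each point of the base at distance at least $d$ from both ends.
\end{enumerate}

\case{$u$ is short.}
Say $u$ is left of the pivot. The last short vertex $u'$ on that side is a neighbour of the pivot or is $e$, so $\omega_{u'}\ge\sigma$. If $u=u'$, the right flank of $u$ has length at least $\sigma^3$ by \eqref{eq:lengths}. Otherwise $\beta_u^+\ge\beta_{u'}\ge\sigma$ by (D1), and the flank has length at least $\eps\sigma/4\ge\sigma^3$. The base is longer than the flank, while the sides of the room have length at most $2\sigma^{10}$.

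\case{$u=t$ and $Z\ne W$.}
The base of $t$ extends beyond its remainder, on both sides, by a flank of a neighbour of $t$ in $Z$. These flanks have length at least $\sigma^3$. Either room extends beyond the remainder by at most $4\sigma^{10}$. By (C), the cell has height at least $\sigma^6/2$ over the bottom side of the room, while the room has height at most $3\sigma^{10}$.

\medskip
In the remaining cases $Z=W$. By \eqref{eq:lengths}, the right flank of $e$ has length at least $\eps^5/8$, and $N_h$ overlaps it by at most $\sigma^{10}$. So the base of $h$ extends at least $\eps^6$ beyond $N_h$ on the left. For central $h$ the same is true on the right. By (L), both flanks of $h$ have length at least $(1-\eps^{50})\ell_h/2$.

\case{$u=h$ is central.}
Either room stays at distance at least $\eps^6/2$ from both ends of the base. Take a point of its bottom side at distance $d=O(1)$ from the nearer end of the base. By (H1) and (C), the cell has height at least $(\Theta/2-O(\eps^8))d$ there. By (H2), the room has height at most $(\Theta/2+O(\eps^8))(d-\eps^6/2)$. The difference is at least $\eps^6/5$.

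\case{$h$ is lateral, and $u=h$ or $u$ is strictly between $h$ and $t$.}
\label{case:between}
The right flank of $h$ has length at least $(1-\eps^{50})(\lambda+\eps^6/2)$. Let $v$ be strictly between $h$ and $t$. Its base contains the right flank of its predecessor. Since $\alpha_v^+=0$ and $\beta_v^+\ge1/4$, we have $1-p_v\le4(\omega_v+\beta_v^-)$. Summing over these $v$, rule (D1) gives
\[
\sum_v(2\omega_v+\beta_v^-)=\beta_h^+-\tfrac14=O(\eps^8).
\]
So the product of the $p_v$ is $1-O(\eps^8)$. The losses in the windows of these vertices cost a further factor of at least $1-\eps^{50}$. Hence the right flanks of $h$ and of all these $v$ have length at least $\lambda+\eps^6/3$.

The room of $v$ has sides of length $\lambda+O(\eps^7)$ at most, so it fits. The room of $h$ has a right side of length at most $\lambda+O(\eps^7)$ and a bottom side of length at most $2\lambda+\eps^7$. As $\ell_h\ge2\lambda+\eps^6$, it fits too.

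\case{$h$ is lateral and $u=t$.}
On the left, the base of $t$ extends beyond its remainder by at least $\lambda+\eps^6/3$, by Case~\ref{case:between}, and $N_t$ does so by at most $\lambda+\eps^7$. On the right, the base extends by at least $\eps\beta_t/4\ge\eps^9/2$, and $N_t$ by at most $\sigma^{10}$. As $\rho_t\le\eps^{50}$, either room stays at distance at least $\eps^9/4$ from both ends of the base. We have $\omega_t\ge\eps^8$, so (C) applies with $\varphi=\eps^{16}/2$ and $d=\eps^{17}/8$. The cell thus has height at least $\eps^{33}/16$ over the bottom side of the room.

By \eqref{eq:triangle}, it now suffices to show that the right angle of $N_t$ is $O(\eps^{42})$. This angle is the sum of $p_v\theta_v$ over the vertices $v$ right of $t$ in $W$, including $c$. Each of them has $\alpha_v^-=0$ and $\beta_v^-\ge\beta_t\ge2\eps^8$. Since $\theta_v\le2$, the angle is at most
\[
\eps^{-8}\sum_v(\omega_v+\beta_v^+)\le\eps^{-8}(\beta_c-\beta_t).
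\]
We claim that only unraised weights contribute to $\beta_c-\beta_t$, so that it is $O(\eps^{50})$. The weight of $t$ has been subtracted, the demand $1/4$ stops at $h$, and $f$ is younger than $c$. The weight of $e$ travels left along $W$ to $a$. From there it is passed to ever younger vertices, across joints that exist after the insertion of $f$. To reach $c$ it would have to stay among vertices older than $f$. But all such joints between two of these vertices are already in the list that results from inserting $f$, and there $f$ separates $a$ from $c$. This proves the claim.

\paragraph*{The triangle $K$.}
All cells lie in the convex hull of the origin and the joints of the last list. A joint of a final window with $\sigma=\sigma_Z$ lies at most $2\rho\sigma^{10}$ below $\bb{B}$. Since $\omega_B\ge\sigma$, the origin lies at least $\sigma^4$ above $\bb{B}$, by \eqref{eq:triangle} and \eqref{eq:angles}. So the cells lie in $K$, even if $\rho$ is replaced by $\rho/2$ in its definition. This proves (a).

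\paragraph*{Areas.}
By \eqref{eq:triangle}, $\area(\Delta)\le\beta_B^2\Theta/8\le1$. For light $u$ we have $\nu_u\ge\rho w_u^{10}$. Each bottom angle of $N_u$ is at least the angle of a joint created by $u$, by an end of the window, or by a neighbour of the pivot. So it is at least $w_u^3$, and $\area(N_u)\ge\rho^2w_u^{23}/4\ge\rho^2\rho_u^{24}$. If $h$ exists, then $\area(\Delta)\le(1+O(\eps^2))/8$, while $\area(N_h)\ge(1-\eps)^2/8$ by (H2). This proves (b).

\paragraph*{Stability.}
The slopes lie in $[0,2]$, and $\Delta$ has length at most $2$ and a corner at the origin. Being a layout and satisfying (a) follow from the strict inequalities that we verified. They compare slopes, $x$-coordinates and heights of the points $[u,v]$ for edges $(u,v)$, and of the corners of the rooms and of $K$. Every weight and every nonzero $\sigma_Z$ is at least $\eps^{50}/s$. Hence, by \eqref{eq:triangle}, \eqref{eq:angles}, \eqref{eq:lengths} and the estimates above, each inequality has slack at least $(\eps\rho/s)^{O(1)}$. The same lower bound holds for $\area(\Delta)$ and for the angle between the lines of any two adjacent vertices. Changing the lines by $\delta$ therefore moves all these points by at most $\delta\,(s/(\eps\rho))^{O(1)}$. This proves (c) and completes the proof of Lemma~\ref{lem:layout}.

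\section{Conclusions and Outlook}

Planar graphs have 1-string representations without bends on a grid of polynomial size. The exponent that comes out of our proof is very large, and we did not try to optimize it. One bend per curve allows an $n\times n$ grid~\cite{GIP}. The main remaining question is whether segments also fit into an $O(n)\times O(n)$ grid. We can neither prove nor refute this.

Our affine maps do not preserve the order of slopes inside a separating triangle, which is why Theorem~\ref{thm:four} assumes 4-connectivity. Does it hold for all planar graphs? Finally, Biedl~\cite{Bie} also asked about the grid size for all intersection graphs of L-shapes. Our proof relies on the schedule of a triangulation and leaves that question open.

\end{document}
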